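# A short proof of the Shiga–Tanigawa theorem on discrete holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the projective structures with discrete holonomy on a fixed compact Riemann surface. A theorem of Shiga and Tanigawa, whose proof was completed by Matsuzaki, says that the interior points of this set have quasifuchsian holonomy, and that each component of the interior is biholomorphic to a complex submanifold of a product of two Teichmüller spaces. We give a short proof. The difficult case, a totally degenerate group with reversed orientation, is settled by the Schwarz lemma and a count of winding numbers.

## 1. Introduction

A projective structure on a closed oriented surface of genus $g\ge 2$ is an atlas with values in the Riemann sphere whose coordinate changes are Möbius transformations. It makes the surface a Riemann surface $X$, and continuing a chart produces a developing map and a holonomy representation. For fixed $X$, the Schwarzian derivative parametrizes these structures by the space $Q(X)\cong\mathbb C^{3g-3}$ of holomorphic quadratic differentials.

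Let $K(X)\subset Q(X)$ be the set where the holonomy group is discrete, and let $\operatorname{int}K(X)$ be its interior in $Q(X)$. One component of $\operatorname{int}K(X)$ is the Bers slice [Sh]. Others arise from non-injective developing maps with Fuchsian holonomy [M1], [G]. Shiga and Tanigawa [ST, Theorem 3.4] described all components at once: the holonomy groups are quasifuchsian, and each component is biholomorphic to a complex submanifold of $T_g\times T_g$, where $T_g$ is the Teichmüller space. We reprove this as Theorem 3.4 below.

The main task is to exclude a totally degenerate holonomy group $G$. The holonomy gives a marking of the quotient surface $\Omega(G)/G$ by $X$, and there are two cases:

1. the marking preserves orientation;
2. the marking reverses orientation.

In [ST] the group is deformed until $\Omega(G)/G$ becomes $X$, and then Poincaré's uniqueness theorem is applied. This covers case (1) only, and structures of type (2) do exist [Br]. The proof was completed by Matsuzaki [Mat], whose paper draws on grafting and on developments around the Bers density conjecture. See also [D, §5], and [I] for the extension of Goldman's grafting theorem to b-groups.

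In case (2) we deform the group until $\Omega(G)/G$ becomes the *mirror image* of $X$. We then have a holomorphic and an antiholomorphic equivariant map on the same half plane. If their images meet, the Schwarz lemma produces a point where the maps agree, and shows that every such point has positive index. The indices sum to zero, so the images must be disjoint. This is impossible because $\Omega(G)$ is dense.

The disjointness statement, Proposition 3.2, is the new ingredient; we have not found it in the literature. Lemma 3.1, the dimension count and the idea of prescribing $\Omega(G)/G$ follow [ST]. From Kleinian group theory we quote three classical theorems (2.1, 2.2 and 2.4), on which [ST] also relies. We need no grafting and no density theorem. We also avoid Hejhal's local homeomorphism theorem, the Earle–McMullen isotopies and the results of [Sh], all of which are used in [ST].

*Remark.* Like the theorem of [ST], ours concerns compact surfaces. We do not treat the extension to punctured surfaces that is mentioned there in a remark.

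## 2. Notation and basic facts

Write $X=L/\Gamma$, where $L$ is the lower half plane and $\Gamma$ is a torsion-free Fuchsian group. Let $d$ be the hyperbolic distance on $L$, and fix a compact set $L_0\subset L$ with $\Gamma L_0=L$.

Let $Rep$ be the space of conjugacy classes of non-elementary homomorphisms $\chi:\Gamma\to\operatorname{PSL}_2(\mathbb C)$. It is a complex manifold, over which these homomorphisms form a holomorphic principal $\operatorname{PSL}_2(\mathbb C)$-bundle (see [D, §5]). A map $W:L\to\hat{\mathbb C}$ is *$\chi$-equivariant* if $W\circ\gamma=\chi(\gamma)\circ W$ for all $\gamma\in\Gamma$.

### 2.1. Quasiconformal deformations of surface groups

We call $\chi$ *purely loxodromic* if $\operatorname{tr}^2\chi(\gamma)\notin[0,4]$ for every $\gamma\ne1$. Such a $\chi$ is injective. In this subsection $\chi$ is purely loxodromic, its image $G$ is discrete, and $\Omega(G)$ is the region of discontinuity.

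**Theorem 2.1** (Maskit [M1]; see also [MT]). *The number $k$ of components of $\Omega(G)$ is $0$, $1$ or $2$. If $k=2$, then $G$ is quasifuchsian. If $k=1$, then $\Omega(G)$ is simply connected and dense in $\hat{\mathbb C}$, and $\Omega(G)/G$ is a compact surface of genus $g$.*

When $k=1$, the group is called *totally degenerate*.

Let $B_1(G)$ be the set of $G$-invariant Beltrami differentials on $\hat{\mathbb C}$ of norm less than $1$. For $\mu\in B_1(G)$, let $f^\mu$ be the quasiconformal map with coefficient $\mu$ that fixes $0,1,\infty$. Put $\chi^\mu(\gamma)=f^\mu\circ\chi(\gamma)\circ(f^\mu)^{-1}$. The $\chi^\mu$ and their Möbius conjugates are the *quasiconformal deformations* of $\chi$.

**Theorem 2.2** (Bers [B1], Maskit [M2], Sullivan [Su]; see also [MT]). *The class $[\chi^\mu]$ depends only on the point determined by $\mu$ in the Teichmüller space of $\Omega(G)/G$. That space is $T_g^k$, a single point if $k=0$, and the resulting map $\beta:T_g^k\to Rep$ is holomorphic. If $k=2$, then $\beta$ is a biholomorphism onto the open set $QF$ of all quasifuchsian representations.*

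### 2.2. Developing maps and the holonomy map

A *developing map* on $X$ is a locally univalent holomorphic map $W:L\to\hat{\mathbb C}$ that is equivariant for some homomorphism, called its *holonomy*. The holonomy is always non-elementary (see [D, §5]).

Each $\varphi\in Q(X)$ is the Schwarzian derivative of a developing map $W_\varphi$, unique up to postcomposition with a Möbius transformation. We fix the 2-jet of $W_\varphi$ at a base point, so that $W_\varphi$ and its holonomy $\chi_\varphi$ depend holomorphically on $\varphi$. The *holonomy map* is
$$h:Q(X)\to Rep,\qquad h(\varphi)=[\chi_\varphi].$$

Let $W$ be a developing map with holonomy $\chi$. Let $V:L\to\hat{\mathbb C}$ be a locally injective $\chi$-equivariant map that is holomorphic or antiholomorphic. Write $V'$ for $V_z$ or $V_{\bar z}$ respectively, and put
$$R(W,V)=\frac{(W-V)^2}{W'\,V'}.$$
Every Möbius transformation $M$ satisfies $(Mw-Mv)^2=M'(w)M'(v)(w-v)^2$, so $R(M\circ W,M\circ V)=R(W,V)$. Hence $R=R(W,V)$ is finite and smooth on all of $L$, including the poles of $W$ and $V$, and it vanishes exactly where $W=V$. By the chain rule, for $\gamma\in\Gamma$,
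$$R\circ\gamma=\begin{cases}(\gamma')^2R&\text{if $V$ is holomorphic,}\\ |\gamma'|^2R&\text{if $V$ is antiholomorphic.}\end{cases}\tag{2.1}$$

The next proposition is known. Part (a) is due to Poincaré [P], and the properness of $h$ to Gallo, Kapovich and Marden [GKM, Theorem 11.4.1]. We include a proof, in which (b) is a normal-families version of the usual degree argument for the associated flat bundle (compare [Gu]).

**Proposition 2.3.**

(a) *Two developing maps on $X$ with the same holonomy are equal.*

(b) *Let $W_n$ be developing maps on $X$ whose holonomies $\chi_n$ converge to a non-elementary $\chi$. Then $W_n$ converges locally uniformly to a developing map with holonomy $\chi$, and the Schwarzian derivatives $\varphi_n$ converge too.*

(c) *The map $h$ is a biholomorphism onto a closed complex submanifold of $Rep$.*

*Proof.* (a) If $W$ and $V$ are two such maps, then by (2.1) $R(W,V)$ is a holomorphic section of $(TX)^{\otimes2}$. This bundle has negative degree, so $R(W,V)=0$.

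(b) The maps $F_n=(W_n')^{-1/2}(W_n,1):L\to\mathbb C^2$ are holomorphic and satisfy
$$\det(F_n',F_n)=1,\qquad \varphi_n=2\det(F_n'',F_n'),\qquad F_n\circ\gamma=(\gamma')^{1/2}\,\tilde\chi_n(\gamma)F_n,$$
where $\tilde\chi_n(\gamma)\in\operatorname{SL}_2(\mathbb C)$ is one of the two lifts of $\chi_n(\gamma)$. Put $c_n=\max_{L_0}\|F_n\|$. For each $\gamma$ the matrices $\tilde\chi_n(\gamma)$ are bounded, so $F_n/c_n$ is locally bounded on $L$. By Montel's theorem, a subsequence converges to a holomorphic map $F$ with $\max_{L_0}\|F\|=1$. Its Wronskian $\det(F',F)$ is the constant $\lim c_n^{-2}$.

If this constant were zero, $F$ would take its values in a single line. By the transformation rule, $\chi(\Gamma)$ would fix the corresponding point of $\hat{\mathbb C}$, contrary to hypothesis. So $c_n$ has a finite positive limit, and $F_n$ converges to a map with Wronskian $1$. The ratio of its coordinates is a developing map with holonomy $\chi$, and $\varphi_n$ converges to its Schwarzian derivative. By (a), the limit does not depend on the subsequence.

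(c) By (a) and (b), $h$ is injective and proper. It remains to show that it is an immersion. Suppose $dh_\varphi(\psi)=0$. Postcompose $W_{\varphi+t\psi}$ with Möbius transformations, holomorphic in $t$, to obtain maps $W_t$ whose holonomy has derivative zero at $t=0$. Differentiating the equivariance relation shows that $(\partial_tW_t)|_{t=0}/W_0'$ is a holomorphic vector field on $X$. It therefore vanishes, and so does the derivative $\psi$ of the Schwarzian of $W_t$. ∎

### 2.3. Holomorphic families of Kleinian groups

The last fact we quote is a consequence of the $\lambda$-lemma.

**Theorem 2.4** (Bers [B2]). *Let $\chi_t:\Gamma\to\operatorname{PSL}_2(\mathbb C)$ be purely loxodromic homomorphisms with discrete images, depending holomorphically on $t$ in a domain of $\mathbb C^n$. Then any two of them are quasiconformal deformations of each other.*

## 3. Projective structures with discrete holonomy

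We first show that each component of $\operatorname{int}K(X)$ lies over a single deformation space.

**Lemma 3.1.** *Let $U$ be a component of $\operatorname{int}K(X)$. The homomorphisms $\chi_\varphi$, $\varphi\in U$, are purely loxodromic and are quasiconformal deformations of one another.*

*Proof.* For $\gamma\neq1$, the function $\tau(\varphi)=\operatorname{tr}^2\chi_\varphi(\gamma)$ is holomorphic on $Q(X)$, and $\tau(0)>4$. If $\tau$ is constant, it omits $[0,4]$. Otherwise $\tau(U)$ is open. If it met $[0,4]$, it would contain $4\cos^2\pi\theta$ for some irrational $\theta$, and a discrete group would contain an elliptic element of infinite order. So every $\chi_\varphi$ with $\varphi\in U$ is purely loxodromic, and Theorem 2.4 applies. ∎

The next proposition is the main step. It is a counterpart of Proposition 2.3(a) for maps of opposite orientation.

**Proposition 3.2.** *Let $W$ be a developing map on $X$ with holonomy $\chi$, and let $V:L\to\hat{\mathbb C}$ be injective, antiholomorphic and $\chi$-equivariant. Then $W(L)\cap V(L)=\emptyset$.*

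*Proof.* Put $\Omega=V(L)$, and suppose that $A=W^{-1}(\Omega)$ is not empty.

*Step 1: the inverse branches of $V^{-1}\circ W$ are strict contractions of $L$.*

Since $L_0$ is compact, there is $r>0$ with the following property. For every $z\in L_0$, a branch of $W^{-1}$ sending $W(z)$ to $z$ is defined on the spherical disc of radius $r$ about $W(z)$. The group $\chi(\Gamma)$ preserves the hyperbolic domain $\Omega$, so it is equicontinuous there by Montel's theorem. Hence each point of $\Omega$ lies in a disc $\Delta\subset\Omega$ whose images $\chi(\gamma)\Delta$ all have spherical diameter less than $r$.

Given $z\in W^{-1}(\Delta)$, choose $\gamma$ with $\gamma z\in L_0$. There is a branch of $W^{-1}$ on $\chi(\gamma)\Delta$ through $\gamma z$, and therefore one on $\Delta$ through $z$. Thus $\Delta$ is evenly covered, and $W:A\to\Omega$ is a covering.

Since $\Omega$ is simply connected, each component of $A$ is the image of an injective antiholomorphic map
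$$s:L\to L\qquad\text{with}\qquad W\circ s=V.$$
No such $s$ is onto $L$. Otherwise $s^{-1}=V^{-1}\circ W$ would be an orientation-reversing isometry of $L$ commuting with $\Gamma$. It would fix all attracting fixed points of elements of $\Gamma$, whereas such an isometry fixes at most two boundary points. The Schwarz–Pick lemma now gives
$$d(s(z),s(w))<d(z,w)\ \text{ if } z\ne w,\qquad\quad |s_{\bar z}(p)|<1\ \text{ if } s(p)=p.\tag{3.1}$$

*Step 2: $W$ and $V$ agree at some point.*

The set
$$Z=\{(z,w)\in L\times L: W(z)=V(w)\}$$
is nonempty, closed and invariant under the diagonal action of $\Gamma$. Every pair can be moved so that $z\in L_0$. Hence $d$ attains its minimum on $Z$, say at $(z,w)$.

Let $s$ be the branch whose image contains $z$, so that $s(w)=z$. The pair $(s(z),z)$ also belongs to $Z$. If $z\ne w$, then (3.1) gives
$$d(s(z),z)=d(s(z),s(w))<d(z,w),$$
contradicting minimality. So $z=w$ and $W(z)=V(z)$.

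*Step 3: counting the points where they agree.*

By (2.1), the function
$$b(z)=\frac{R(W,V)(z)}{(\operatorname{Im}z)^2}$$
descends to a continuous function $X\to\mathbb C$. By Step 2 it has a zero.

Let $p\in L$ be any zero. After a Möbius change of coordinate, we may assume $W(p)=V(p)\neq\infty$. The branch $s$ whose image contains $p$ fixes $p$. Since $V=W\circ s$, (3.1) gives $|V'(p)|<|W'(p)|$. The first term therefore dominates in
$$W(z)-V(z)=W'(p)(z-p)-V'(p)\,\overline{(z-p)}+o(|z-p|).$$
So the zero is isolated. Along a small positively oriented circle about $p$, the function $W-V$ has winding number $1$, and $b$ has winding number $2$.

Remove from $X$ small discs about the finitely many zeros of $b$. The remaining compact surface is mapped by $b$ into $\mathbb C\setminus\{0\}$, so the winding numbers along its boundary circles sum to zero. But there is at least one circle, and each contributes $2$. This is a contradiction. ∎

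*Remark.* The individual tools here are familiar. The covering argument is standard for geometric structures on compact manifolds [KP], [G]. Minimizing the displacement of a strict contraction is Edelstein's device [Ed]. Counting fixed points of antiholomorphic maps by the argument principle appears in [KS]. Pairs of projective structures with a common holonomy, in either orientation, are studied by other methods in [Ba].

We can now deal with totally degenerate groups of both orientations.

**Proposition 3.3.** *Let $\chi$ be purely loxodromic with totally degenerate image. Then some quasiconformal deformation of $\chi$ is not the holonomy of any developing map on $X$.*

*Proof.* Suppose that all of them are holonomies. Write $G=\chi(\Gamma)$ and $\Omega=\Omega(G)$.

By the Dehn–Nielsen theorem, the isomorphism $\chi:\Gamma\to G$ is induced by a diffeomorphism $X\to\Omega/G$. Lift it to a $\chi$-equivariant diffeomorphism $u:L\to\Omega$. Let $\mu$ be the Beltrami coefficient of $u^{-1}$ or of $\overline{u^{-1}}$, whichever preserves orientation, extended by $0$ outside $\Omega$. It is $G$-invariant, and $\|\mu\|_\infty<1$ because $\Omega/G$ is compact. The map $f^\mu\circ u$ is holomorphic or antiholomorphic. Replacing $\chi$ by $\chi^\mu$, we may therefore assume that there is a $\chi$-equivariant bijection $V:L\to\Omega$ of one of these two kinds.

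*Suppose $V$ is antiholomorphic.* Let $W$ be a developing map with holonomy $\chi$. By Proposition 3.2, the nonempty open set $W(L)$ misses the dense set $\Omega$. This is impossible.

*Suppose $V$ is holomorphic.* Then $V$ is itself a developing map with holonomy $\chi$, and $\Omega/G\cong X$. Only countably many points of $T_g$ represent surfaces isomorphic to $X$. So we can choose $\nu_n\in B_1(G)$ with $\|\nu_n\|_\infty\to0$ such that none of the surfaces
$$Y_n=f^{\nu_n}(\Omega)/\chi^{\nu_n}(\Gamma)$$
is isomorphic to $X$. Then $f^{\nu_n}\to\mathrm{id}$ uniformly on $\hat{\mathbb C}$, and $\chi^{\nu_n}\to\chi$.

Let $W_n$ be the developing map with holonomy $\chi^{\nu_n}$. By Proposition 2.3(a) and (b), $W_n\to V$ uniformly on $L_0$. Since $V(L_0)$ is a compact subset of $\Omega$, we have $W_n(L_0)\subset f^{\nu_n}(\Omega)$ for large $n$. By equivariance, $W_n(L)\subset f^{\nu_n}(\Omega)$. Thus $W_n$ descends to an unbranched holomorphic map $X\to Y_n$. Both surfaces are compact of genus $g\ge2$, so this map is an isomorphism, contrary to the choice of $\nu_n$. ∎

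The main theorem now follows by comparing dimensions.

**Theorem 3.4.** *Every projective structure in $\operatorname{int}K(X)$ has quasifuchsian holonomy. Every component of $\operatorname{int}K(X)$ is biholomorphic to a closed complex submanifold of $T_g\times T_g$.*

*Proof.* Let $U$ be a component and let $\varphi\in U$. By Lemma 3.1, Theorems 2.1 and 2.2 apply to $\chi_\varphi$, and the resulting map $\beta:T_g^k\to Rep$ satisfies $h(U)\subset\beta(T_g^k)$. By Proposition 2.3(c),
$$E=\beta^{-1}\bigl(h(Q(X))\bigr)$$
is an analytic subset of $T_g^k$, and $h^{-1}\circ\beta:E\to Q(X)$ is holomorphic. The image of this map contains the open set $U$. Hence $\dim E\ge3g-3$, since otherwise the image would have measure zero.

This excludes $k=0$. If $k=1$, then $E=T_g$, because $T_g$ is connected of dimension $3g-3$. Every quasiconformal deformation of $\chi_\varphi$ would then be a holonomy on $X$, contradicting Proposition 3.3. So $k=2$ and $\chi_\varphi$ is quasifuchsian.

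We have shown that $\operatorname{int}K(X)\subset h^{-1}(QF)$. The reverse inclusion holds because $QF$ is open and quasifuchsian groups are discrete. By Proposition 2.3(c), $h$ therefore maps $U$ biholomorphically onto a component of $h(Q(X))\cap QF$. This is a closed complex submanifold of $QF\cong T_g\times T_g$. ∎

Since the submanifold is closed, we also recover [ST, Corollary 3.5].

**Corollary 3.5.** *Every component $U$ of $\operatorname{int}K(X)$ is a domain of holomorphy, and is complete for its Carathéodory and Kobayashi distances.*

*Proof.* The space $T_g$ is Stein [BE] and Carathéodory complete [Ea]. Being a closed submanifold of $T_g\times T_g$, the domain $U$ is Stein. A Cauchy sequence for either distance on $U$ projects to a Carathéodory Cauchy sequence in each factor. It therefore converges in $T_g\times T_g$, and its limit lies in the closed submanifold. ∎
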